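\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\Sing}{\mathop{\rm Sing}\nolimits}
\newcommand{\grad}{\mathop{\rm grad}\nolimits}
\newcommand{\id}{{\rm id}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bX}{{\mathbb X}}
\newcommand{\cS}{{\mathcal S}}

\begin{document}

\title[Homotopy groups of complements via one Morse function]
{Homotopy groups of complements and monodromy via one Morse function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The monodromy of a non-isolated singularity is tied to the topology of the complement of a generic linear section. Building on the study of higher homotopy groups of complements in \cite{Li}, Libgober and Tib\u ar \cite{LT} made this precise in two settings:

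\smallskip
\par (1) {\it a polynomial $f:\bC^{n+1}\to\bC$ whose only atypical fibre is $V=f^{-1}(0)$},
\par (2) {\it a holomorphic germ with singular locus of dimension at most one}.
\smallskip

Their main result, \cite[Theorem 4.2]{LT}, concerns case (1). Suppose that the singularities of $f$, including those at infinity in a weighted projective compactification, have dimension $\le k$. Let $F$ be the general fibre and $L_k$ a generic affine subspace of codimension $k$. The theorem identifies $\pi_{n-k}(L_k\setminus V)$ with $H_{n-k}(F)$, the action of the fundamental group corresponding to the monodromy. The purpose of this note is to give a short proof, for all weights and all $k$.

The difficulty lies in showing that $F$ is $(n-k-1)$-connected. In \cite{LT} one transports the slicing method of \cite{Ti} through a finite map to the ordinary projective space, and cuts $k$ times while keeping track of the singularities at infinity. One then applies the bouquet theorem for complete intersections and the cell attaching theorem of \cite{Ti} for isolated singularities at infinity, which rests on polar curves. Finally one climbs back by an affine Lefschetz theorem. The related results of \cite{DP} and \cite{Ti-lef} also go through isolated singularities. Perverse sheaves give a quick proof that the reduced cohomology of $F$ vanishes below degree $n-k$ (cf.\ \cite{MM} and the references there). They do not give the simple connectivity of $F$, which is needed to pass to homotopy groups.

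We replace this chain of reductions by Morse theory for a single function on $\bC^{n+1}$, namely
\[ H=|f-c|^2e^{\varepsilon\psi}. \]
Here $c$ is a general value and $\psi$ is an exhaustion function of logarithmic growth, chosen so that its Levi form has $n+1-k$ negative eigenvalues near the singular locus. Away from that locus the gradient of $f$ dominates that of $\varepsilon\psi$. Hence the critical points of $H$ which matter lie near the singular locus, and there their index is at least $n+1-k$. There is no induction, and no singularity is analysed, not even an isolated one.

Besides basic Morse theory and algebraic topology we quote two general theorems, both already present in the earlier proof. One is the Zariski--Lefschetz theorem. It enters only in the last step, a covering space argument which we take from \cite{LT}. The other says that Whitney stratifications satisfy Thom's condition \cite{BMM}, \cite{Pa-w}. It underlies the use of Whitney stratifications in \cite{ST} and \cite{Ti}, and here it serves only to turn the hypothesis into a lower bound for the gradient.

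For weights equal to $1$ this bound is Malgrange's condition, and its relation to singularities at infinity is due to Parusi\'nski \cite{Pa}, see also \cite{ST}. For Malgrange's condition viewed as a Palais--Smale condition, cf.\ \cite{Ra}. Estimating Morse indices by Levi forms goes back to \cite{AF} and \cite{Bo}. The function $\log\sum|g_l|^2$, from which we build $\psi$, is a familiar device in $q$-convexity and in Lefschetz theory (cf.\ \cite{GM}). What we have not found in the literature is their combination in the function $H$.

The note is organized as follows. In section \ref{s:inf} we recall the definition of singularities at infinity and prove the gradient bound. In section \ref{s:conn} we prove the connectivity of $F$, cf.\ Theorem \ref{t:conn}, and recover as a by-product the vanishing theorem \cite[Theorem 3.6]{LT}. In the last section we deduce the main result, cf.\ Theorem \ref{t:main}, and comment on case (2).

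\section{Singularities at infinity and the gradient}\label{s:inf}

Let $f$ be a non-constant polynomial on $U:=\bC^{n+1}$. It is a locally trivial fibration over the complement of the finite set of its {\em atypical values}, and the fibre of this fibration is the {\em general fibre} $F$.

We use the compactification of \cite[Example 2.2]{LT}. Give the variables positive integer weights $w_0,\ldots,w_n$. Let $m$ be the weighted degree of $f$ and $\tilde f(x,z)$ its homogenization by a variable $z$ of weight $1$. Set $\bP(w):=\bP(w_0,\ldots,w_n,1)$, so that $U=\{z\ne0\}$, and
\[ \bX:=\{\tilde f(x,z)-tz^m=0\}\subset\bP(w)\times\bC . \]
The part of $\bX$ in $U\times\bC$ is the graph of $f$, and the projection $f^\bX:\bX\to\bC$ is a proper extension of $f$.

The space $\bP(w)$ has a Whitney stratification by orbit type, whose open stratum contains $U$. Let $\cS$ be any algebraic Whitney stratification of $\bX$ each of whose strata lies in some $O\times\bC$, with $O$ a stratum of $\bP(w)$. The stratification of \cite{LT} is of this kind. It will not matter whether $\bX\cap\{z=0\}$ is a union of strata.

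The {\em singular locus} $\Sing_\cS f^\bX$ is the union of the critical loci of the restrictions of $f^\bX$ to the strata. It is a closed algebraic set, on which $f^\bX$ takes finitely many values.

To measure gradients, choose $N$ such that the monomials $y_0=z^N,y_1,\ldots,y_M$ of weighted degree $N$ embed $\bP(w)$ in $\bP^M$. Setting $z=1$ makes $U$ a closed submanifold of $\bC^M$. Put
\[ \rho:=(1+|y_1|^2+\cdots+|y_M|^2)^{1/2},\qquad \|v\|:=|v|/\rho , \]
where $|v|$ is the Euclidean length in $\bC^M$ of a tangent vector $v$ to $U$. We also write $\|\cdot\|$ for the dual norm. This metric on $U$ is complete, because $\log\rho$ is proper and $\|d\log\rho\|\le1$. It dominates the Fubini--Study metric $|v|^2/\rho^2-|\langle v,y\rangle|^2/\rho^4$.

\begin{definition}
A point $(p,c)\in\bX$ is {\em asymptotically critical} if there is a sequence $x_\nu\in U$ such that $x_\nu\to p$, $f(x_\nu)\to c$ and $\|df(x_\nu)\|\to0$.
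\end{definition}

\begin{example}
If all the weights are $1$ and $N=1$, then $\|df\|=(1+|x|^2)^{1/2}|\grad f|$. The asymptotically critical points at infinity are then the points where Malgrange's condition fails.
\end{example}

We need the following theorem, \cite[Th\'eor\`eme 4.2.1]{BMM} and \cite{Pa-w}.

\smallskip
\noindent{\bf Thom's condition.} {\it Let $G$ be a holomorphic function on an analytic subset of a complex manifold, endowed with a complex analytic Whitney stratification in which $G^{-1}(0)$ is a union of strata. Let $q_\nu$ be points of a stratum $S$ outside $G^{-1}(0)$ which converge to $q\in G^{-1}(0)$. Then every limit of the spaces $\ker d(G_{|S})(q_\nu)$ contains the tangent space at $q$ to the stratum of $q$.}
\smallskip

\begin{proposition}\label{p:grad}
Every asymptotically critical point belongs to $\Sing_\cS f^\bX$.
\end{proposition}

\begin{proof}
Let $(p,c)$ and $x_\nu$ be as in the definition, and fix $j$ with $y_j(p)\neq0$. At $x_\nu$ we may write $df=\sum_{l=1}^M a_l\,dy_l$ with $\rho|a|=\|df\|$. Then all the products $a_ly_{l'}$ tend to $0$. In particular $\lambda_\nu:=\sum a_ly_l$ tends to $0$. So does the Fubini--Study norm of the covector
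\[ \alpha_\nu:=df-\lambda_\nu\frac{dy_j}{y_j}=\sum_{l=1}^M a_ly_j\;d\Bigl(\frac{y_l}{y_j}\Bigr), \]
since the functions $y_l/y_j$ are holomorphic near $p$ in $\bP^M$. Moving each $\lambda_\nu$ slightly, and $\alpha_\nu=df-\lambda_\nu\,dy_j/y_j$ with it, we keep these two limits and arrange that $\lambda_\nu\ne0$.

Add the sets $(O\times\bC)\setminus\bX$ to $\cS$ and pass to connected components. We get a Whitney stratification of $\bP(w)\times\bC$, because the Whitney conditions for a pair $(O\times\bC,O'\times\bC)$ persist when the smaller stratum is replaced by a submanifold. Near $(p,c)$, the set $\bX$ is the zero set of the holomorphic function $G:=(\tilde f-tz^m)^N/y_j^m$, which equals $(f-t)^N/y_j^m$ on $U\times\bC$.

The points $q_\nu:=(x_\nu,\,f(x_\nu)-N\lambda_\nu/m)$ lie in the open stratum and converge to $(p,c)$. At $q_\nu$ we have
\[ \frac{dG}{G}=N\,\frac{df-dt}{f-t}-m\,\frac{dy_j}{y_j}=\frac{m}{\lambda_\nu}\,(\alpha_\nu-dt). \]
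As $\alpha_\nu\to0$, a subsequence of the spaces $\ker dG(q_\nu)$ converges to a subspace of $\{dt=0\}$. By Thom's condition, $dt$ vanishes on the tangent space to the stratum of $(p,c)$. This means that $(p,c)\in\Sing_\cS f^\bX$.
\end{proof}

\section{Connectivity and higher homotopy groups}\label{s:conn}

From now on $0\le k\le n$. We recall two standard facts of Morse theory.

\smallskip
(A) {\it Let $H$ be a smooth function on a complete Riemannian manifold and let $a<b$ be regular values. Suppose that $\|dH\|$ has a positive lower bound on $H^{-1}[a,b]$ outside a compact set, and that the Hessian has at least $q$ negative eigenvalues at each critical point in $H^{-1}[a,b]$. Then $\{H\le b\}$ is obtained from $\{H\le a\}$, up to homotopy, by attaching cells of dimension $\ge q$.}

Indeed, the critical points in question form a compact subset of $H^{-1}(a,b)$. A $C^2$-small perturbation with compact support makes them non-degenerate, of index $\ge q$. Outside any neighbourhood of them the field $-\grad H/\|\grad H\|^2$ is bounded on $H^{-1}[a,b]$, so by completeness its trajectories do not escape to infinity. The usual cell attachment therefore applies, cf.\ \cite{Pal}.

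\smallskip
(B) {\it If, at a critical point of a real function on a complex manifold, the Levi form is negative definite on a complex subspace $E$ of dimension $q$, then the Hessian $Q$ has at least $q$ negative eigenvalues.}

Indeed, $Q(v)+Q(iv)<0$ for $0\ne v\in E$. So a real subspace $W\subset E$ on which $Q\ge0$ satisfies $W\cap iW=0$, and has real dimension at most $q$.
\smallskip

The dimension of the singular locus enters only through the following construction.

\begin{proposition}\label{p:psi}
Let $Z\subset\bP^M$ be a closed algebraic set of dimension $\le k$. There are an open neighbourhood $\Omega$ of $Z$ in $\bP^M$ and a smooth proper function $\psi:U\to[0,\infty)$ such that:
\begin{enumerate}
\item[\rm (a)] $\|d\psi\|$ is bounded;
\item[\rm (b)] at each point of $U\cap\Omega$, the Levi form of $\psi$ is negative definite on a complex subspace of dimension $n+1-k$.
\end{enumerate}
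\end{proposition}

\begin{proof}
Choose linear forms $g_0,\ldots,g_k$ in $y_0,\ldots,y_M$ without a common zero on $Z$. Let $\beta\ge0$ be a smooth function on $\bP^M$ which agrees with $\log\bigl(\sum|g_l|^2/\sum|y_l|^2\bigr)$, up to an additive constant, on a neighbourhood $\Omega$ of $Z$. Set
\[ \psi:=\beta+\log\rho . \]
This function is non-negative and proper. It satisfies (a), since $d\beta$ is bounded for the Fubini--Study metric.

Near a point of $U\cap\Omega$ where, say, $g_0\ne0$, we have
\[ \psi=\log|g_0|^2+\log\Bigl(1+\sum_{l=1}^k|g_l/g_0|^2\Bigr)-\log\rho+{\rm const}. \]
The first term is pluriharmonic. The Levi form of the second vanishes on the common kernel of the $k$ forms $d(g_l/g_0)$. Since $\log\rho$ is strictly plurisubharmonic, (b) follows.
\end{proof}

\begin{theorem}\label{t:conn}
If $\dim\Sing_\cS f^\bX\le k$, then the general fibre $F$ of $f$ is $(n-k-1)$-connected.
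\end{theorem}

\begin{proof}
Let $Z$ be the projection of $\Sing_\cS f^\bX$ to $\bP(w)$. It is a closed algebraic set of dimension $\le k$, and we take $\Omega$ and $\psi$ from Proposition \ref{p:psi}. Choose a disc $D=\{|t-c|\le r\}$ containing no atypical value and no point of $f^\bX(\Sing_\cS f^\bX)$. Then $F=f^{-1}(c)$ is a retract of $f^{-1}(D)\cong F\times D$.

Consider a map $S^j\to F$ with $j\le n-k-1$. Since $U=\bC^{n+1}$, it extends to a map $\varphi:B^{j+1}\to U$ of the closed ball. It suffices to push $\varphi$ into $f^{-1}(D)$, keeping the boundary fixed.

Take $R>r$ such that $|f-c|<R$ on the image of $\varphi$, and put
\[ A:=\{|f-c|\le r\}\ \cup\ \bigl(\{|f-c|\le2R\}\setminus\Omega\bigr)\subset U . \]
There is $\delta>0$ with $\|df\|\ge\delta$ on $A$. Otherwise, by compactness of $\bP(w)$, there would be an asymptotically critical point $(p,t)$ with $t\in D$ or $p\notin\Omega$, contrary to Proposition \ref{p:grad}.

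Now set
\[ H:=|f-c|^2e^{\varepsilon\psi}\ \ge\ |f-c|^2 , \]
where $\varepsilon>0$ is so small that $H<R^2$ on the image of $\varphi$ and $\varepsilon\|d\psi\|\le\delta/(2R)$ on $U$. Choose regular values $a\in(0,r^2)$ and $b\in(R^2,4R^2)$ of $H$. Let $x\in H^{-1}[a,b]$, so that $0<|f(x)-c|<2R$. There are two cases.

If $x\in A$, then at $x$
\[ \|d\log H\|\ \ge\ \frac{2\|df\|}{|f-c|}-\varepsilon\|d\psi\|\ \ge\ \frac{\delta}{2R}, \]
and so $\|dH\|\ge a\delta/(2R)$.

If $x\notin A$, then $x\in\Omega$ and $|f(x)-c|>r$. The inequality confines $x$ to the compact set $\{e^{\varepsilon\psi}\le b/r^2\}$. As $\log|f-c|^2$ is pluriharmonic near $x$, the functions $\log H$ and $\varepsilon\psi$ have the same Levi form there. So if $x$ is a critical point, then by (B) and Proposition \ref{p:psi}(b) the Hessian of $\log H$, and hence that of $H$, has at least $n+1-k$ negative eigenvalues.

By (A), the set $\{H\le b\}$ is obtained from $\{H\le a\}$ by attaching cells of dimension $\ge n+1-k>j+1$. The map $\varphi$ takes its values in $\{H\le b\}$ and sends the boundary to $F=\{H=0\}$. It can therefore be pushed, with fixed boundary, into $\{H\le a\}\subset f^{-1}(D)$.
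\end{proof}

For a subset $Y\subset U\setminus f^{-1}(0)$ we denote by
\[ \widetilde Y:=\{(x,s)\in Y\times\bC\mid f(x)=e^s\} \]
the infinite cyclic cover defined by $f$. The next statement contains \cite[Theorem 3.6]{LT}. It is not needed for the main result. Its proof is a variant of those of \cite[Propositions 3.1 and 3.5]{LT}.

\begin{corollary}
Let $\dim\Sing_\cS f^\bX\le k\le n-2$ and let $V$ be any fibre of $f$. Then $\pi_1(U\setminus V)=\bZ$ and $\pi_j(U\setminus V)=0$ for $2\le j\le n-k-1$. If $V$ is a general fibre, then also $\pi_{n-k}(U\setminus V)=0$.
\end{corollary}

\begin{proof}
We may assume that $V=f^{-1}(0)$. Take a closed ray $\ell$ issuing from $0$ and a convex open neighbourhood $\Pi$ of $\ell$ which contains no non-zero atypical value. The open sets $T:=f^{-1}(\bC\setminus\ell)$ and $T':=f^{-1}(\Pi)$ cover the contractible space $U$, and $T\cap T'\simeq F$ is simply connected. By Mayer--Vietoris and van Kampen,
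\[ \tilde H_*(T)\oplus\tilde H_*(T')\cong\tilde H_*(F),\qquad \pi_1(T)*\pi_1(T')=1 . \]
Hence $T$ is $(n-k-1)$-connected. If $V$ is general, then $T\cap T'\subset T'$ is a homotopy equivalence, so $T$ is acyclic.

Up to homotopy, $\widetilde{U\setminus V}$ is an infinite chain of copies of $T$, consecutive ones being joined by a cylinder over $F$. It is therefore simply connected, and for $j\ge2$ there are exact sequences
\[ \textstyle\bigoplus_\bZ H_j(T)\to H_j(\widetilde{U\setminus V})\to\bigoplus_\bZ H_{j-1}(F). \]
The assertions follow from the Hurewicz theorem.
\end{proof}

\section{Monodromy and the complement of a generic section}

\subsection{The global case}

Let $V=f^{-1}(0)$ and let $L_k$ be the intersection of $k$ generic affine hyperplanes in $U$. The Zariski--Lefschetz theorem (\cite{HL}, \cite[Part II, \S1.2]{GM}), which holds for every hypersurface $V$, says that
\begin{equation}\label{eq:ZL}
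\text{the pair $(U\setminus V,\,L_k\setminus V)$ is $(n+1-k)$-connected.}
\end{equation}
In the form given in \cite{GM}, it also allows $L_k$ to be the preimage of a generic affine subspace of codimension $k$ under a finite polynomial map $U\to U$. What follows thus applies equally to the weighted sections used in \cite{LT}.

For $Y\subset U\setminus V$, the homology of $\widetilde Y$ is a module over $\bZ[t,t^{-1}]$, where $t$ now stands for the deck transformation $(x,s)\mapsto(x,s-2\pi i)$.

\begin{definition}[cf.\ {\cite[Definition 4.1]{LT}}]\label{d:order}
The {\em order} of a torsion module $\bigoplus_l\bC[t,t^{-1}]/(p_l)$ is the product $\prod_l p_l$, defined up to units. We write $\Delta(L_k\setminus V)$ for the order of $\pi_{n-k}(L_k\setminus V)\otimes\bC$. When $n-k\le1$, this homotopy group is to be read as the Alexander module $H_{n-k}(\widetilde{L_k\setminus V},\bZ)$. Thus for $n-k=1$ the order is the Alexander polynomial of the curve $L_k\cap V$.
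\end{definition}

We can now prove \cite[Theorem 4.2]{LT}. We state it over $\bZ$; the form given there follows by tensoring with $\bC$.

\begin{theorem}\label{t:main}
Suppose that $f$ has no atypical value other than $0$ and that $\dim\Sing_\cS f^\bX\le k$. If $n-k\ge2$, then $\pi_1(L_k\setminus V)=\bZ$ and $\pi_j(L_k\setminus V)=0$ for $1<j<n-k$. In all cases there is an isomorphism of $\bZ[t,t^{-1}]$-modules
\[ \pi_{n-k}(L_k\setminus V)\cong H_{n-k}(F,\bZ), \]
where $t$ acts on the right-hand side by the monodromy $h_0$ around $0$. In particular
\[ \Delta(L_k\setminus V)=\det\bigl(h_0-t\cdot\id\mid H_{n-k}(F,\bC)\bigr). \]
\end{theorem}

\begin{proof}
Put $E:=U\setminus V$ and $Y:=L_k\setminus V$. By hypothesis $f:E\to\bC^*$ is a fibre bundle. Its pull-back $\widetilde E\to\bC$, $(x,s)\mapsto s$, has contractible base. So the inclusion of a fibre $F\subset\widetilde E$ is a homotopy equivalence, under which $t$ corresponds to $h_0$.

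By (\ref{eq:ZL}) and homotopy lifting, the pair $(\widetilde E,\widetilde Y)$ is $(n+1-k)$-connected. Hence the equivariant inclusion $\widetilde Y\subset\widetilde E$ induces isomorphisms in homotopy and in homology in degrees $\le n-k$. This gives an isomorphism of modules
\[ H_{n-k}(\widetilde Y,\bZ)\cong H_{n-k}(F,\bZ) \]
and shows, by Theorem \ref{t:conn}, that $\widetilde Y$ is $(n-k-1)$-connected.

If $n-k\ge2$, it follows that $\widetilde Y$ is the universal cover of $Y$, which proves the first assertion. Moreover, the Hurewicz map $\pi_{n-k}(Y)=\pi_{n-k}(\widetilde Y)\to H_{n-k}(\widetilde Y,\bZ)$ is an isomorphism of modules. If $n-k\le1$, this identification is the convention of Definition \ref{d:order}.

Finally, $h_0-t\cdot\id$ is a presentation matrix of the $\bC[t,t^{-1}]$-module $H_{n-k}(F,\bC)$, so its determinant is the order.
\end{proof}

\begin{example}
Let $f=x_0^2+\cdots+x_{n-k}^2$ with $n-k\ge2$, all weights equal to $1$ and $\cS$ the coarsest Whitney stratification. Then $\Sing_\cS f^\bX$ lies in the union of $\Sing f\cong\bC^k$ and $\Sing\bX\cong\bP^{k-1}\times\bC$. Here $F\simeq S^{n-k}$, so the bound of Theorem \ref{t:conn} is attained. The monodromy is the antipodal map, and therefore $\pi_{n-k}(L_k\setminus V)=\bZ$, with $t$ acting by $(-1)^{n-k+1}$.
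\end{example}

\subsection{The local case}

For a germ $g$ with $\dim\Sing g\le1$ there are no singularities at infinity to control. The role of Theorem \ref{t:conn} is played by the theorem of Kato and Matsumoto \cite{KM}. The covering argument above, applied to the Milnor fibration and combined with the local Zariski--Lefschetz theorem, gives \cite[Theorem 4.12]{LT}. This is the proof given in \cite{LT}, and we claim no simplification of it.

\end{document}
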